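\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd,hyperref}
\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prp}[subsubsection]{Proposition}
\newtheorem{crl}[subsubsection]{Corollary}
\newtheorem*{Thm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[subsubsection]{Definition}
\newtheorem{rem}[subsubsection]{Remark}

\newcommand{\Alg}{\operatorname{Alg}}
\newcommand{\Fact}{\operatorname{Fact}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Mul}{\operatorname{Mul}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Open}{\operatorname{Open}}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
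\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title[]{Additivity of constructible factorization algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Ginot's additivity conjecture for locally conical stratified spaces:
a constructible factorization algebra on $X\times Y$ is the same as a
constructible factorization algebra on $X$ with values in constructible
factorization algebras on $Y$. No smooth structure is assumed. The conjecture
was known for manifolds with corners. The main step is an additivity theorem
for prefactorization algebras in which the second factor is arbitrary. It is
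deduced from a monadicity criterion resembling Hinich's criterion for Dwyer-Kan localizations.
\end{abstract}
\maketitle

\section*{Introduction}

Dunn's additivity theorem \cite{Du}, in the form given by Lurie
\cite[5.1.2.2]{L.HA}, identifies $\E_{m+n}$-algebras with $\E_m$-algebras in
$\E_n$-algebras. In geometric terms, a locally constant factorization algebra
on a product of manifolds can be specified one factor at a time. Algebras with
boundaries, interfaces and other defects are described by constructible
factorization algebras on stratified spaces, and Ginot \cite[Section 6]{G}
conjectured that additivity persists for them. We prove this.

\begin{Thm}
Let $X$ and $Y$ be locally conical stratified spaces. Let $\cV$ be a symmetric
monoidal $\infty$-category having sifted colimits, preserved by the tensor
product in each variable. Then the pushforward along the projection to $X$ is
an equivalence
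$$\Fact^c(X\times Y,\cV)\longrightarrow\Fact^c(X,\Fact^c(Y,\cV)).$$
\end{Thm}

The strongest earlier result on the conjecture that we know of is due to Carmona
and \v Svraka \cite{CS}, who prove it for manifolds with corners. Additivity
without constancy assumptions is studied in Berry's thesis \cite{Be}, which we
do not use. Our class of spaces, defined in \ref{dfn:strat}, is topological.
It contains the conically smooth spaces of \cite{AFT1}, Whitney stratified
sets, and locally finite polyhedra.

The method has a parallel in Hinich's paper \cite{H}. His Key Lemma recognizes a
Dwyer-Kan localization by the contractibility of categories of resolutions; it
is used there to show that the cofibrant objects of a model category have the
same localization as the whole category. For us the objects are lists of boxes
$U_i\times V_i$, and the part of the cofibrant objects is played by the
\emph{aligned} lists, those in which the $U_i$ are equal or disjoint. An
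iterated algebra only knows how to multiply along aligned lists. Every list can
be shrunk to an aligned one, and the category of such resolutions is
contractible.

The Key Lemma cannot be quoted directly, since it requires resolutions of whole
chains of arrows, and these may not exist (Remark~\ref{rem:fail}). In
Section~\ref{sec:key} we prove a monadicity criterion in which one object is resolved at a
time. Empty fibers obstruct the Key Lemma in another operadic problem too
\cite{BCGS}; for a different approach to operadic localizations see \cite{ACP}.

Section~\ref{sec:boxes} applies this criterion to algebras defined on boxes. The
result, Theorem~\ref{thm:boxes}, assumes nothing about $Y$ or about the behavior
of the algebras along $Y$. For instance, an algebra on the boxes of
$\R^n\times Y$ which is locally constant along $\R^n$ is the same as an
$\E_n$-algebra in prefactorization algebras on $Y$.

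In Section~\ref{sec:fact} we show that a constructible factorization algebra is
freely determined by its restriction to any basis of discs, and we deduce the
theorem. For conically smooth spaces results of this kind are found in
\cite{AFT2} and \cite{KSW}. The proof given here needs neither a smooth
structure nor good covers.

Two debts should be stated. The use of a wreath product of operads,
together with a Seifert-van Kampen argument on configuration spaces, goes back
to Lurie's proof of Dunn additivity; see also Harpaz \cite{Har}. That posets of
discs become sifted after localization is due to Lurie \cite[5.5.2]{L.HA} for
manifolds and to Ayala, Francis and Tanaka \cite{AFT2} for conically smooth
spaces.

\section{A monadicity criterion}
\label{sec:key}

We use $\infty$-categories and $\infty$-operads as in \cite{L.T,L.HA}, and we
identify a category with its nerve. The $\infty$-category of spaces is denoted
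by $\cS$, and the homotopy type of $\cC$ by $B\cC$. A \emph{local system} on
$\cC$ is a functor $\cC\to\cS$ inverting all arrows. The Dwyer-Kan localization
$\cC[W^{-1}]$ is defined by its universal property \cite[1.1]{H}. The functor
$\cC\to\cC[W^{-1}]$ is cofinal.

\subsection{Resolutions}

The Key Lemma \cite[1.3.6]{H} states that $f:\cC\to\cD$ is a localization if,
for all $n$, the fibers of $\cC^{[n]}\to\cD^{[n]}$ are weakly contractible. We
need a criterion of the same kind for functors subject to a Segal condition.

\subsubsection{}\label{sss:datum}
Let $\cK$ be a small category and let $j:\cK_0\to\cK$ be a subcategory
containing all objects. Let $\cA_0\subset\Fun(\cK_0,\cS)$ be a full subcategory
closed under equivalences and geometric realizations. Denote by
$\cA\subset\Fun(\cK,\cS)$ its preimage under $j^*$.

The comma category $j/k$ has as objects the arrows $l\to k$ of $\cK$, and as
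morphisms the arrows of $\cK_0$ over $k$. We assume given, for each $k$, a
cofinal full subcategory $T(k)\subset j/k$ on which every $A\in\cA_0$ is a
local system. The left Kan extension of $A\in\cA_0$ is then given by
$$j_!A(k)=\colim_{T(k)}A.$$
For example, if $\cA_0$ consists of all local systems, one can take $T(k)=j/k$,
and $\cA=\Fun(\cK[\cK_0^{-1}],\cS)$.

Let $(\cK',\cK'_0,\cA'_0,T')$ be a second such datum. Let $q:\cK'\to\cK$ carry
$\cK'_0$ to $\cK_0$, and $T'(w)$ to $T(qw)$ for all $w$. A \emph{resolution} of
$a\in T(qw)$ is an object $a'\in T'(w)$ together with an arrow $q(a')\to a$ in
$T(qw)$. Resolutions of $a$ form a comma category $\Res(a)$.

\begin{lem}\label{lem:key}
Assume the following.
\begin{itemize}
\item[1.] $q^*$ induces an equivalence $\cA_0\to\cA'_0$.
\item[2.] $j_!$ carries $\cA_0$ into $\cA$.
\item[3.] $\Res(a)$ is weakly contractible for all $w\in\cK'$ and $a\in T(qw)$.
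\end{itemize}
Then $q^*:\cA\to\cA'$ is an equivalence.
\end{lem}
\begin{proof}
By 3 and Quillen's Theorem A, the functor $T'(w)\to T(qw)$ is a weak homotopy
equivalence. It therefore preserves colimits of local systems, so
$j'_!q^*A\to q^*j_!A$ is an equivalence for $A\in\cA_0$. By 1 and 2, it follows
that $j'_!$ carries $\cA'_0$ into $\cA'$.

Identify $\cA'_0$ with $\cA_0$. The restrictions $\cA\to\cA_0$ and
$\cA'\to\cA_0$ are conservative, preserve geometric realizations, and have left
adjoints $j_!$ and $j'_!$. Thus both are monadic. The functor $q^*$ commutes with
them and with their left adjoints, so it is an equivalence
\cite[4.7.3.16]{L.HA}.
\end{proof}

\subsection{Operads}

\subsubsection{}
Let $\fA$ be a collection of subsets of some set. We regard $\fA$ as a colored
operad: there is one operation $(U_1,\dots,U_n)\to U$, $n\geq0$, if the $U_i$ are
pairwise disjoint subsets of $U$, and none otherwise. The objects of its category
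of operators $\fA^\otimes$ are the finite lists $(U_i)_{i\in I}$. An arrow to
$(U'_{i'})_{i'\in I'}$ is a partially defined map $\phi:I\to I'$ such that, for
each $i'$, the $U_i$ with $\phi(i)=i'$ are pairwise disjoint subsets of
$U'_{i'}$. We say that $\phi$ \emph{discards} the elements outside its domain.

\subsubsection{}\label{sss:facts}
Let $\cO,\cP$ be small $\infty$-operads and $\cV$ a symmetric monoidal
$\infty$-category. We use the following facts from \cite{L.HA}.
\begin{itemize}
\item[(a)] $\Alg_\cO(\cS)$ is equivalent to the $\infty$-category of functors
$\cO^\otimes\to\cS$ satisfying the Segal condition: the value on a list is the
product of the values on its entries (2.4.2.5).
\item[(b)] For an $\infty$-category $\cC$, let $\cC^\sqcup$ be the $\infty$-operad
in which an operation $(c_1,\dots,c_n)\to c$ is a collection of arrows
$c_i\to c$. Then restriction is an equivalence
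$\Alg_{\cO\times\cC^\sqcup}(\cV)\to\Fun(\cC,\Alg_\cO(\cV))$ (2.4.3.18).
\item[(c)] Assume $\cV$ has colimits, preserved by $\otimes$ in each variable.
Then restriction along $f:\cO\to\cP$ has a left adjoint $f_!$. The value of
$f_!A$ at a color $c$ is the colimit of $\bigotimes_iA(c_i)$ over the lists
$(c_i)$ in $\cO$ equipped with an operation $(fc_i)\to c$, and the active
arrows between them (3.1.3.5).
\item[(d)] $\Alg_\cP(\cV)$ is symmetric monoidal under the pointwise tensor
product, and $\Alg_\cO(\Alg_\cP(\cV))=\Alg_{\cO\otimes\cP}(\cV)$ (2.2.5, 3.2.4).
If $\cV$ has sifted colimits preserved by $\otimes$ in each variable, then
$\Alg_\cP(\cV)$ has sifted colimits, computed pointwise (3.2.3.1).
\end{itemize}
For a set $W$ of unary operations of $\cO$, we denote by $\cO[W^{-1}]$ the
$\infty$-operad whose algebras are the $\cO$-algebras inverting $W$. It exists
as a pushout of $\infty$-operads. The map $\cO\to\cO[W^{-1}]$ is essentially
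surjective, because the full suboperad spanned by its image has the same
universal property.

The next lemma is well known.

\begin{lem}\label{lem:spaces}
Let $f:\cO\to\cP$ be essentially surjective. If
$f^*:\Alg_\cP(\cS)\to\Alg_\cO(\cS)$ is an equivalence, then $f$ is an equivalence.
\end{lem}
\begin{proof}
Let $A$ be the free $\cO$-algebra on $n$ generators, placed at colors
$c_1,\dots,c_n$. By \ref{sss:facts}(c), the space $A(c)$ is a disjoint union of
pieces indexed by multidegrees in $\mathbb N^n$, and the piece of multidegree
$(1,\dots,1)$ is $\Mul_\cO(c_1,\dots,c_n;c)$. The algebra $f_!A$ is free on
generators at $fc_1,\dots,fc_n$. The unit $A\to f^*f_!A$ is an equivalence and
preserves multidegrees. Hence $f$ is fully faithful.
\end{proof}

\section{Additivity for algebras on boxes}
\label{sec:boxes}

In this section we work with algebras over operads of discs and boxes. No
descent condition is involved.

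\subsection{Stratified spaces}

For a compact Hausdorff space $Z$, let $C(Z)$ be the open cone obtained from
$[0,\infty)\times Z$ by collapsing $\{0\}\times Z$ to a vertex $*$. We put
$C(\emptyset)=\{*\}$. Let $C_r(Z)$, $0<r\leq\infty$, be the part of radius less
than $r$.

\begin{dfn}\label{dfn:strat}
Let $X$ be a Hausdorff space with a continuous map $s:X\to P$ to a poset, whose
fibers $X_p$ are called strata. A \emph{chart} is a homeomorphism of
$\R^k\times C(Z)$ onto an open subset $U\subset X$ such that $s$ has a constant
value $p$ on $\R^k\times\{*\}$ and, for each $z\in Z$, a constant value greater
than $p$ on $\R^k\times(0,\infty)\times\{z\}$. Such a $U$ is called a \emph{disc}
of \emph{type} $p$, with \emph{core} $U^\circ=U\cap X_p$.

We call $X$ \emph{locally conical} if each point lies in the core of a disc and
has a neighborhood meeting only finitely many strata.
\end{dfn}

From now on all stratified spaces are locally conical. The type of a disc is the
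least stratum it meets, so it does not depend on the chart. An inclusion of discs
is \emph{core-preserving} if the two discs have the same type. Discs are
nonempty and connected, and their cores are contractible.

\subsubsection{Bases}
The \emph{standard subdiscs} of a chart are the sets $Q\times C_r(Z)$, where
$Q\subset\R^k$ is a product of nonempty open intervals. They are discs, and they
form a basis of neighborhoods of each point of the core. The intersection of two
of them is standard or empty.

A \emph{basis} of $X$ is a set $\fB$ of discs such that every point lies in the
core of a chart all of whose standard subdiscs belong to $\fB$. The set of all
discs is a basis. So is the set of conically smooth discs of a conically smooth
space. The members of a basis contained in an open set $O$ form a basis of $O$.

The product $C(Z)\times C(Z')$ is the cone on the join of $Z$ and $Z'$, the
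radius being the maximum of the two radii. Hence a product $X\times Y$,
stratified by the product poset, is locally conical. If $\fB,\fC$ are bases of
$X,Y$, then the sets $U\times V$, $U\in\fB$, $V\in\fC$, form a basis
$\fB\times\fC$ of $X\times Y$.

\subsection{Configuration spaces}

Fix $X$ and a basis $\fB$. We use Lurie's Seifert-van Kampen theorem
\cite[A.3.1]{L.HA} in the following form. Let $r\mapsto N_r$ be a monotone map
from a poset $R$ to the open subsets of a space $N$. If $\{r:x\in N_r\}$ is weakly
contractible for every $x\in N$, then $N$ is the homotopy colimit of the $N_r$.

\begin{lem}\label{lem:svk}
Let $N\subset X_{p_1}\times\dots\times X_{p_n}$ be open. Let $R$ be a set of
tuples $(U_1,\dots,U_n)$, with $U_i\in\fB$ of type $p_i$ and
$\prod U_i^\circ\subset N$, ordered by inclusion. Assume that, for each $x\in N$,
the tuple $(U_{x_1},\dots,U_{x_n})$ belongs to $R$ whenever $U_y\in\fB$,
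$y\in\{x_1,\dots,x_n\}$, are sufficiently small discs with $y\in U_y^\circ$.
Then there is an equivalence $BR\simeq N$, natural in the pair $(R,N)$.
\end{lem}
\begin{proof}
The sets $\prod U_i^\circ$ are open in $N$ and contractible, so their homotopy
colimit is $BR$. By the assumption, the poset of those containing a given $x$ is
nonempty and codirected. Thus the homotopy colimit is also $N$.
\end{proof}

Let $\Gamma$ be a graph on the vertices $1,\dots,n$, let $p\in P^n$, and let
$O\subset X$ be open. Put
$$\Conf_{\Gamma,p}(O)=\{x\in{\textstyle\prod_i}(O\cap X_{p_i}):\
x_i\neq x_l\text{ if $i,l$ are adjacent}\}.$$
Let $R_{\Gamma,p}(O)$ be the poset of tuples of discs $U_i\in\fB$ of type $p_i$,
contained in $O$, such that $U_i\cap U_l=\emptyset$ for adjacent $i,l$.

\begin{lem}\label{lem:conf}
One has $BR_{\Gamma,p}(O)\simeq\Conf_{\Gamma,p}(O)$, naturally in $O$. A
core-preserving inclusion $U\subset U'$ of arbitrary discs induces an equivalence
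$BR_{\Gamma,p}(U)\to BR_{\Gamma,p}(U')$.
\end{lem}
\begin{proof}
The first claim follows from \ref{lem:svk}, as $X$ is Hausdorff.

The inclusion of a standard subdisc in a chart is isotopic, through
stratum-preserving embeddings, to a homeomorphism: stretch each interval and the
radius. So it induces a homotopy equivalence on $\Conf_{\Gamma,p}$. Now choose
$x\in U^\circ$. Choose a standard subdisc $U_1\subset U$ around $x$ in a chart of
$U'$, and then a standard subdisc $U_2\subset U_1$ around $x$ in a chart of $U$.
In the sequence $U_2\subset U_1\subset U\subset U'$, both composites of two
consecutive inclusions induce equivalences. By the two-out-of-six property, so
does each inclusion.
\end{proof}

\subsection{The additivity theorem}

Let $Y$ be a set and let $\fC$ be any collection of nonempty subsets of $Y$.
Denote by $\fB\times\fC$ the operad of \emph{boxes} $U\times V\subset X\times Y$,
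where $U\in\fB$, $V\in\fC$. The product of lists,
$$((U_g)_{g\in J},(V_i)_{i\in I})\mapsto(U_g\times V_i)_{(g,i)\in J\times I},$$
is a bifunctor of operads. It defines a functor
\begin{equation}\label{eq:res}
\Alg_{\fB\times\fC}(\cV)\longrightarrow\Alg_\fB(\Alg_\fC(\cV)).
\end{equation}
An algebra on either side assigns an object $F(U,V)$ to each pair $U,V$. We call
it \emph{constructible along $X$} if $F(U,V)\to F(U',V)$ is an equivalence for
every $V$ and every core-preserving inclusion $U\subset U'$ in $\fB$.

\begin{thm}\label{thm:boxes}
For any symmetric monoidal $\infty$-category $\cV$, the functor \eqref{eq:res}
induces an equivalence between the full subcategories of algebras constructible
along $X$.
\end{thm}

\subsection{Proof of \ref{thm:boxes}}

\subsubsection{Reduction to spaces}\label{sss:reduction}
Let $W$ be the set of unary operations $(U,V)\to(U',V)$ with $U\subset U'$
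core-preserving. The functor in question is the restriction along
\begin{equation}\label{eq:operads}
(\fB\otimes\fC)[W^{-1}]\longrightarrow(\fB\times\fC)[W^{-1}].
\end{equation}
This map is essentially surjective. By \ref{lem:spaces}, it is an equivalence as
soon as the theorem holds for $\cV=\cS$. We now treat this case using
Lemma~\ref{lem:key}.

\subsubsection{The categories $\cK$ and $\cK'$}
Put $\cK=(\fB\times\fC)^\otimes$. Let $\cK'$ be the category of operators of the
product of the operads $\fB$ and $\cC^\sqcup$, where $\cC$ is the category
$\fC^\otimes$. This is the wreath product of \cite[2.4.4]{L.HA}.

Explicitly, an object of $\cK'$ consists of a finite set $J$ of \emph{groups}
and, for each $g\in J$, a disc $U_g\in\fB$ and a list
$v_g=(V_i)_{i\in I_g}\in\fC^\otimes$, possibly empty. An arrow consists of an
arrow $\psi:(U_g)\to(U'_{g'})$ in $\fB^\otimes$ and, for each $g$ in the domain
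of $\psi$, an arrow $v_g\to v'_{\psi(g)}$ in $\fC^\otimes$. We call
$I=\coprod I_g$ the set of \emph{elements}, and we write $U_i=U_g$ for $i\in I_g$.

Define $q:\cK'\to\cK$ by sending such an object to the list
$(U_i\times V_i)_{i\in I}$. An arrow of $\cK'$ induces a partial map on elements.
Two elements with the same image either lie in different groups, and then have
disjoint discs, or lie in the same group, and then have disjoint $V$'s. So $q$ is
a functor.

Let $\cK_0\subset\cK$ consist of the arrows $\phi$ which map their domain
bijectively onto the index set of the target, and for which $V_i=V'_{\phi(i)}$
and $U_i\subset U'_{\phi(i)}$ is core-preserving for all $i$ in the domain. Put
$\cK'_0=q^{-1}(\cK_0)$.

In both categories, $(U,V)$ will denote the object with one element and, in
$\cK'$, one group. These objects span a full subcategory $E$, the same in $\cK_0$
and in $\cK'_0$. For each object $k$ and each element $i$ there is a projection
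$k\to(U_i,V_i)$ discarding everything else. Let $\cA_0$ and $\cA'_0$ consist of
the functors $F$, on $\cK_0$ and on $\cK'_0$ respectively, such that
\begin{itemize}
\item[(S)] $F(k)\to\prod_{i\in I}F(U_i,V_i)$ is an equivalence for all $k$;
\item[(C)] $F$ is a local system on $E$.
\end{itemize}
These conditions are stable under geometric realizations.

By \ref{sss:facts}(a), $\cA$ is the $\infty$-category of
$(\fB\times\fC)$-algebras in $\cS$ constructible along $X$. On $\cK'$, condition
(S) says that $F$ satisfies the Segal condition with respect to groups, and that
each $F(U,-)$ satisfies the Segal condition on $\fC^\otimes$. By
\ref{sss:facts}(a),(b), restriction along
$$\delta:\fB^\otimes\times\fC^\otimes\to\cK',\qquad((U_g),v)\mapsto(U_g,v)_g,$$
identifies such $F$ with the functors satisfying the Segal condition in each
variable. These are the objects of $\Alg_\fB(\Alg_\fC(\cS))$. Since $q\delta$ is
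the product of lists, the theorem amounts to the claim that $q^*:\cA\to\cA'$ is
an equivalence.

\subsubsection{Condition 1}
We show that restriction to $E$ identifies both $\cA_0$ and $\cA'_0$ with the
$\infty$-category of local systems on $E$. The functors satisfying (S) on $\cK_0$
are exactly the right Kan extensions from $E$, so the claim holds for $\cA_0$.

Let $E'\subset\cK'_0$ be the full subcategory of objects with one element. Such
an object may have additional empty groups. The inclusion $E\to E'$ has a right
adjoint, which deletes the empty groups; the counit inserts them, using nullary
operations. Hence $E$ and $E'$ have the same local systems. A functor satisfying
(S) inverts the counit, since the counit is a section of the projection. So a
functor in $\cA'_0$ is a local system on $E'$.

For $k\in\cK'$ and an element $i$ of $k$, let $k^i\in E'$ be obtained by
discarding all other elements while keeping all groups. An arrow of $\cK'_0$ from
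$k$ to an object of $E'$ retains exactly one element $i$, and it factors uniquely
through $k\to k^i$. Therefore the right Kan extension of a local system $F$ on
$E'$ takes $k$ to $\prod_iF(k^i)\simeq\prod_iF(U_i,V_i)$. This shows that
$\cA'_0$ consists precisely of the right Kan extensions of local systems on $E'$,
and the claim follows.

\subsubsection{The categories $T$ and $T'$}
Call an arrow of $\cK$ or $\cK'$ \emph{total} if it discards no element and no
group. Let $T(k)\subset j/k$ and $T'(w)\subset j'/w$ be spanned by the total
arrows. Both inclusions have left adjoints: given $a:l\to k$, delete from $l$
whatever $a$ discards. Indeed, an arrow over $k$ from $a$ to a total arrow
discards exactly what $a$ does. Thus both inclusions are cofinal.

The morphisms of $T(k)$ are bijective on elements, so every $A\in\cA_0$ is a
local system on $T(k)$. The functor $q$ carries $T'(w)$ to $T(qw)$. Since
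$\cA'_0$ is the essential image of $\cA_0$, its objects are local systems on
$T'(w)$. We are therefore in the situation of \ref{sss:datum}.

\subsubsection{Condition 2}
Let $A\in\cA_0$. For $k=(U_i\times V_i)_{i\in I}$ one has
$T(k)\simeq\prod_iT(U_i,V_i)$, and the restriction of $A$ to $T(k)$ is the
product of its restrictions to the factors. So $j_!A$ satisfies (S).

The category $T(U,V)$ consists of the lists of pairwise disjoint boxes in
$U\times V$. Its homotopy type is
$$\coprod_{n\geq0}\Big(\coprod_{V_1,\dots,V_n\subset V}\ \coprod_{p\in P^n}
BR_{\Gamma,p}(U)\Big)_{h\Sigma_n},$$
where $\Gamma$ joins $i\neq l$ whenever $V_i\cap V_l\neq\emptyset$. By
\ref{lem:conf}, a core-preserving inclusion $U\subset U'$ induces a weak homotopy
equivalence $T(U,V)\to T(U',V)$. As $A$ is a local system on $T(U',V)$, the
functor $j_!A$ satisfies (C).

\subsubsection{Condition 3}
Let $w\in\cK'$ and let $a:(U_i\times V_i)_{i\in I}\to q(w)$ be total. In a
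resolution $l\to w$ of $a$, the elements of $l$ are identified with $I$, and
their discs are core-preserving subdiscs $\wt U_i\subset U_i$.

Deleting the empty groups of $l$ is right adjoint to the inclusion, in $\Res(a)$,
of the resolutions without empty groups. For such a resolution the tuple
$(\wt U_i)$ is \emph{aligned}, in the following sense: if $a$ sends $i$ and $i'$
into the same group of $w$, then $\wt U_i$ and $\wt U_{i'}$ are equal or
disjoint. Moreover, $i$ and $i'$ lie in the same group of $l$ exactly when they
are sent into the same group of $w$ and $\wt U_i=\wt U_{i'}$.

Conversely, this rule defines a resolution for every aligned tuple of
core-preserving subdiscs $\wt U_i\subset U_i$ from $\fB$. One only has to check
that $V_i\cap V_{i'}=\emptyset$ if $i\ne i'$ lie in the same group and
$a(i)=a(i')$. This holds because the boxes $U_i\times V_i$ and
$U_{i'}\times V_{i'}$ are disjoint, while $U_i$ and $U_{i'}$ intersect.

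There is at most one morphism between two such resolutions, and it exists exactly
when the first tuple is contained in the second. Indeed, if two discs of the
first tuple are equal, the corresponding discs of the second intersect. If they
lie over the same group of $w$, they are then equal, so groups are mapped to
groups.

Thus $\Res(a)$ has the homotopy type of the poset $R$ of aligned tuples.
Lemma~\ref{lem:svk} applies to $R$ and $N=\prod U_i^\circ$, since small discs
around distinct points are disjoint. As $N$ is contractible, so is $\Res(a)$.
Lemma~\ref{lem:key} now gives Theorem~\ref{thm:boxes}. \qed

\begin{rem}\label{rem:fail}
An arrow between lists need not have an aligned resolution. Let $X=\R$, and
consider the arrow of $\cK$ which includes $(0,1)\times V_1$ and
$(4,5)\times V_1$ in $(0,5)\times V_1$, and includes $(2,3)\times V_2$ and
$(6,7)\times V_2$ in $(2,7)\times V_2$. However one shrinks the six intervals,
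keeping the inclusions, the two large ones will be neither equal nor disjoint.
This is why Lemma~\ref{lem:key} is needed in place of \cite[1.3.6]{H}.
\end{rem}

\section{Factorization algebras}
\label{sec:fact}

We now pass from boxes to arbitrary open sets. Call a symmetric monoidal
$\infty$-category \emph{admissible} if it has sifted colimits, preserved by the
tensor product in each variable. We work in this generality because the target
of the outer algebra in our theorem is itself a category of algebras.

\subsection{Statements}

The following notion is that of Costello and Gwilliam \cite{CG}, with the
constructibility condition of \cite{G,KSW}.

\begin{dfn}
Let $\Open(X)$ be the operad of all open subsets of $X$. A \emph{Weiss sieve} on
an open set $O$ is a collection of open subsets of $O$, closed under passing to
smaller open subsets, such that each finite subset of $O$ lies in one of them.
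An algebra $F\in\Alg_{\Open(X)}(\cV)$ is a \emph{factorization algebra} if
\begin{itemize}
\item $\bigotimes_{i=1}^nF(O_i)\to F(O_1\cup\dots\cup O_n)$ is an equivalence for
pairwise disjoint $O_i$, $n\geq0$;
\item $F(O)$ is the colimit of $F$ over every Weiss sieve on $O$.
\end{itemize}
It is \emph{constructible} if it inverts all core-preserving inclusions of discs.
Constructible factorization algebras span a full subcategory $\Fact^c(X,\cV)$.
\end{dfn}

We write $\Alg^c_\fB(\cV)$ for the $\infty$-category of $\fB$-algebras inverting
the core-preserving inclusions in $\fB$.

\begin{thm}\label{thm:basis}
Let $\fB$ be a basis of $X$ and let $\cV$ be admissible.
\begin{itemize}
\item[1.] A factorization algebra which inverts the core-preserving inclusions in
$\fB$ is constructible. The restriction $\Fact^c(X,\cV)\to\Alg^c_\fB(\cV)$ is an
equivalence.
\item[2.] $\Fact^c(X,\cV)$ contains the unit and is closed under pointwise tensor
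products and sifted colimits. In particular, it is admissible.
\end{itemize}
\end{thm}

By part 1, for a conically smooth space it makes no difference whether
constructibility is tested on smooth discs or on all discs. The proof is given in
\ref{ss:multi} and \ref{ss:proofbasis}.

The bifunctor $(O,O')\mapsto O\times O'$ defines the pushforward
$$\pi:\Alg_{\Open(X\times Y)}(\cV)\to\Alg_{\Open(X)}(\Alg_{\Open(Y)}(\cV)).$$

\begin{thm}\label{thm:main}
For stratified spaces $X,Y$ and admissible $\cV$, the functor $\pi$ induces an
equivalence $\Fact^c(X\times Y,\cV)\to\Fact^c(X,\Fact^c(Y,\cV))$.
\end{thm}

\subsection{Localization of the poset of multidiscs}\label{ss:multi}

\subsubsection{}
For an open $O\subset X$, let $M(O)$ be the set of finite sets $D$ of pairwise
disjoint discs from $\fB$ contained in $O$. Write $|D|$ for the union of these
discs. Put $D\leq D'$ if $|D|\subset|D'|$; by connectedness, each disc of $D$
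then lies in a unique disc of $D'$. Let $W(O)\subset M(O)$ be the subcategory of
those arrows for which the map $D\to D'$ is bijective and all inclusions are
core-preserving. By \ref{lem:conf},
\begin{equation}\label{eq:BW}
BW(O)\simeq\coprod_{n\geq0}\Big(\coprod_{p\in P^n}BR_{\Gamma,p}(O)\Big)_{h\Sigma_n},
\qquad BR_{\Gamma,p}(O)\simeq\Conf_{\Gamma,p}(O),
\end{equation}
naturally in $O$, where $\Gamma$ is now the complete graph.

Put $L(O)=M(O)[W(O)^{-1}]$. Define a presheaf $h_O$ on $L(X)$ as the colimit,
over $D\in M(O)$, of the presheaves represented by $D$.

A \emph{Weiss diagram} for $O$ is a monotone family $O_r\subset O$ of open sets,
indexed by a poset, such that $\{r:S\subset O_r\}$ is weakly contractible for
every finite $S\subset O$. A Weiss sieve is a Weiss diagram, and so is the family
$|D|$, $D\in M(O)$. In both cases these posets are nonempty and codirected.

\begin{prp}\label{prp:h}
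\begin{itemize}
\item[1.] $h_O(D_0)$ is the homotopy fiber of $BW(O)\to BW(X)$ at $D_0$.
\item[2.] $h_U\to h_{U'}$ is an equivalence for each core-preserving inclusion
$U\subset U'$ of arbitrary discs.
\item[3.] $\colim_rh_{O_r}\to h_O$ is an equivalence for each Weiss diagram.
\item[4.] $L(O)$ is sifted.
\end{itemize}
\end{prp}
\begin{proof}
1. Let $j:W(X)\to M(X)$ be the inclusion, and let $A$ be the local system
$\Map_{BW(X)}(D_0,-)$ on $W(X)$. Its colimit over $W(O)$ is the homotopy fiber in
question. One has $j/D=W(|D|)$. Furthermore $W(|D|)=\prod_{U\in D}W(U)$, so by
\eqref{eq:BW} and \ref{lem:conf} the functor $D\mapsto BW(|D|)$ inverts the
arrows of $W(X)$. Hence so does $j_!A$.

For any functor $F:M(X)\to\cS$ inverting these arrows,
$$\Map(j_!A,F)=\Map(A,j^*F)=F(D_0).$$
By the universal property of localization, $j_!A=\Map_{L(X)}(D_0,-)$. Since
$M(O)$ is downward closed in $M(X)$, we obtain
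$$h_O(D_0)=\colim_{M(O)}j_!A=\colim_{W(O)}A.$$

2. This follows from 1, \eqref{eq:BW} and \ref{lem:conf}.

3. The Seifert-van Kampen theorem applies to the open subsets
$\Conf_{\Gamma,p}(O_r)$ of $\Conf_{\Gamma,p}(O)$. By \eqref{eq:BW},
$\colim_rBW(O_r)\simeq BW(O)$. It remains to pass to fibers, using that colimits
in $\cS$ are universal.

4. We may assume $O=X$. Two configurations together form a finite subset of $X$.
So the argument of part 3, applied to products of two configuration spaces, gives
$$\colim_{D\in M(X)}BW(|D|)\times BW(|D|)\simeq BW(X)\times BW(X).$$
Take the fibers at $(D_0,D_1)$. By the proof of part 1, we find that the colimit
of $\Map(D_0,-)\times\Map(D_1,-)$ over $M(X)$, and hence over $L(X)$, is
contractible. This says that the diagonal of $L(X)$ is cofinal. Finally, $L(X)$
is nonempty.
\end{proof}

\subsection{Proof of \ref{thm:basis}}\label{ss:proofbasis}

Intersections of discs need not be discs, so it is not formal that a
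factorization algebra is determined by its values on a basis. We prove this
first.

\begin{lem}\label{lem:unique}
A map $f:G\to F$ of factorization algebras which is an equivalence on the discs
of $\fB$ is an equivalence.
\end{lem}
\begin{proof}
Call an open set \emph{good} if $f$ is an equivalence on it, and \emph{very good}
if all its open subsets are good. Both classes are closed under finite disjoint
unions.

A union $O$ of very good sets is very good. Indeed, since $X$ is Hausdorff, the
very good subsets of any open $O'\subset O$ form a Weiss sieve on $O'$.

It is therefore enough to show, by induction on $n$, that an open set meeting at
most $n$ strata is very good. The case $n=0$ is that of the empty set, where both
algebras take the value $\mathbf 1$. For the inductive step it suffices to treat a
standard subdisc $U$, meeting at most $n$ strata, of a chart all of whose standard
subdiscs belong to $\fB$. The open set $U\setminus U^\circ$ is very good by
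induction.

Let $O'\subset U$ be open. Consider the finite disjoint unions of sets, each of
which is either a standard subdisc contained in $O'$ or an open subset of
$O'\setminus U^\circ$. All these unions are good. They are closed under
intersection, so they are cofinal in the sieve they generate. Every finite subset
of $O'$ lies in one of them, so this is a Weiss sieve. Hence $O'$ is good.
\end{proof}

\subsubsection{Extension from a basis}\label{sss:ext}
By \cite[4.8.1.10]{L.HA}, there is a fully faithful symmetric monoidal functor
$\cV\to\wh\cV$ preserving sifted colimits, such that $\wh\cV$ has all small
colimits, preserved by $\otimes$ in each variable. Let $\iota:\fB\to\Open(X)$ be
the inclusion. For $A\in\Alg^c_\fB(\cV)$, form $\iota_!A$ in $\wh\cV$. By
\ref{sss:facts}(c),
\begin{equation}\label{eq:lan}
\iota_!A(O)=\colim_{D\in M(O)}\ \bigotimes_{U\in D}A(U).
\end{equation}
The diagram in \eqref{eq:lan} inverts $W(O)$, so the colimit can be taken over the
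sifted $\infty$-category $L(O)$. Thus $\iota_!A$ takes values in $\cV$.

For $U\in\fB$ the poset $M(U)$ has a final object, so the unit
$A\to\iota^*\iota_!A$ is an equivalence. For disjoint $O,O'$ one has
$M(O\cup O')=M(O)\times M(O')$, and $M(\emptyset)$ is a point. This gives the
first axiom of a factorization algebra.

Extend the functor $D\mapsto\bigotimes_{U\in D}A(U)$ from $L(X)$ to a colimit
preserving functor on presheaves. It carries $h_O$ to $\iota_!A(O)$. By
\ref{prp:h}, the algebra $\iota_!A$ inverts all core-preserving inclusions and
\begin{equation}\label{eq:hyper}
\colim_r\iota_!A(O_r)\simeq\iota_!A(O)\quad\text{in }\wh\cV
\end{equation}
for every Weiss diagram. A fully faithful functor reflects colimits, so
$\iota_!A\in\Fact^c(X,\cV)$.

If $F$ is a factorization algebra with $\iota^*F\in\Alg^c_\fB(\cV)$, then the
counit $\iota_!\iota^*F\to F$ is an equivalence by \ref{lem:unique}. This proves
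part 1 of the theorem.

For part 2, note that $\Alg^c_\fB(\cV)$ contains the unit and is closed under
tensor products and sifted colimits. Each of these operations commutes with the
sifted colimits \eqref{eq:lan}. So the result $F$ of applying it to constructible
factorization algebras satisfies $\iota_!\iota^*F\simeq F$, and thus belongs to
$\Fact^c(X,\cV)$. \qed

\subsection{Proof of \ref{thm:main}}

Choose bases $\fB$ of $X$ and $\fC$ of $Y$, and put $\cU=\Fact^c(Y,\cV)$. By
\ref{thm:basis}, $\cU$ is admissible, with sifted colimits and tensor products
computed pointwise.

\subsubsection{The functor is well defined}
Let $F\in\Fact^c(X\times Y,\cV)$. By \ref{sss:ext}, $F$ satisfies
\eqref{eq:hyper}. The product of a Weiss diagram in one factor with an open subset
of the other is a Weiss diagram. In particular,
\begin{equation}\label{eq:fubini}
F(O\times O')\simeq\colim_{D\in M(O)}\ \bigotimes_{U\in D}F(U\times O')
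\quad\text{in }\wh\cV,
\end{equation}
and the same holds with the factors interchanged.

For fixed $O$, the algebra $F(O\times-)$ is a factorization algebra on $Y$, again
by \eqref{eq:hyper}. It is constructible by \eqref{eq:fubini}, since
$U\times V\subset U\times V'$ is core-preserving whenever $V\subset V'$ is. Thus
$\pi F$ takes values in $\cU$. Interchanging the factors, we see that
$\iota^*\pi F\in\Alg^c_\fB(\cU)$.

Now apply \ref{sss:ext} with $\cU$ in place of $\cV$. We obtain an object
$\iota_!\iota^*\pi F$ of $\Fact^c(X,\cU)$ and a counit map from it to $\pi F$. Its
value at $O$ is a colimit over the sifted $\infty$-category $L(O)$, so it is
computed pointwise in $O'$. By \eqref{eq:fubini} the counit is an equivalence.
Hence $\pi F\in\Fact^c(X,\cU)$.

\subsubsection{End of the proof}
We have a commutative square
$$\begin{CD}
\Fact^c(X\times Y,\cV)@>\pi>>\Fact^c(X,\Fact^c(Y,\cV))\\
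@VVV @VVV\\
\Alg^c_{\fB\times\fC}(\cV)@>>>\Alg^c_\fB(\Alg^c_\fC(\cV))
\end{CD}$$
in which the vertical functors are restrictions. The left one is an equivalence by
\ref{thm:basis}, applied to the basis $\fB\times\fC$. The right one is an
equivalence by the same theorem, applied to $X$ with target $\cU$ and then to $Y$.

A core-preserving inclusion of boxes is a composite of a core-preserving inclusion
in $X$ and one in $Y$. So the two lower categories consist of those algebras
constructible along $X$ for which, in addition, $F(U,V)\to F(U,V')$ is an
equivalence whenever $V\subset V'$ is core-preserving. By \ref{thm:boxes}, the
lower functor is an equivalence. Therefore $\pi$ is an equivalence. \qed

\subsection{Operadic form}

Let $\E_X$ be the localization of the operad of all discs in $X$ at the
core-preserving inclusions. For $X=\R^n$ this is the little discs operad
\cite[5.4.5.9]{L.HA}. By \ref{thm:basis},
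$\Alg_{\E_X}(\cV)\simeq\Fact^c(X,\cV)$ for admissible $\cV$.

\begin{crl}
For any locally conical stratified spaces $X$ and $Y$, the product of discs induces
an equivalence of $\infty$-operads $\E_X\otimes\E_Y\to\E_{X\times Y}$.
\end{crl}
\begin{proof}
Every disc in $X\times Y$ contains a box of the same type, so the map is
essentially surjective. By \ref{thm:basis} and \ref{thm:main}, it induces an
equivalence on algebras in $\cS$. Apply Lemma~\ref{lem:spaces}.
\end{proof}

\begin{thebibliography}{MMMM}
\bibitem[ACP]{ACP} K.~Arakawa, V.~Carmona, F.~Pratali, Relative dendroidal Rezk
nerve and applications, arXiv:2606.11895.
\bibitem[AFT1]{AFT1} D.~Ayala, J.~Francis, H.~L.~Tanaka, Local structures on
stratified spaces, Adv. Math. 307 (2017), 903--1028.
\bibitem[AFT2]{AFT2} D.~Ayala, J.~Francis, H.~L.~Tanaka, Factorization homology of
stratified spaces, Selecta Math. 23 (2017), 293--362.
\bibitem[BCGS]{BCGS} M.~Benini, V.~Carmona, A.~Grant-Stuart, A.~Schenkel, On the
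equivalence of AQFTs and prefactorization algebras, arXiv:2412.07318.
\bibitem[Be]{Be} E.~Berry, Additivity of factorization algebras and the cohomology
of real Grassmannians, PhD thesis, Montana State University, 2021.
\bibitem[CS]{CS} V.~Carmona, A.~\v Svraka, Additivity of constructible
factorization algebras over manifolds with corners, preprint, 2025.
\bibitem[CG]{CG} K.~Costello, O.~Gwilliam, Factorization algebras in quantum field
theory, Vol.~1, Cambridge University Press, 2017.
\bibitem[Du]{Du} G.~Dunn, Tensor product of operads and iterated loop spaces,
J. Pure Appl. Algebra 50 (1988), 237--258.
\bibitem[G]{G} G.~Ginot, Notes on factorization algebras, factorization homology
and applications, in: Mathematical aspects of quantum field theories, Springer,
2015, 429--552.
\bibitem[Har]{Har} Y.~Harpaz, Little cube algebras and factorization homology,
lecture notes.
\bibitem[H]{H} V.~Hinich, Dwyer-Kan localization revisited, Homology Homotopy
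Appl. 18 (2016), 27--48, arXiv:1311.4128.
\bibitem[KSW]{KSW} E.~Karlsson, C.~Scheimbauer, T.~Walde, Assembly of
constructible factorization algebras, arXiv:2403.19472.
\bibitem[L.HA]{L.HA} J.~Lurie, Higher algebra, version of September 2017.
\bibitem[L.T]{L.T} J.~Lurie, Higher topos theory, Annals of Mathematics Studies
170, Princeton University Press, 2009.
\end{thebibliography}
\end{document}
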